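\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\Gamma}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathfrak{br}_{(X,Q)}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tL}{\widetilde L}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\emdim}{emdim}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Tangent space and branches of the exceptional locus]
{On the tangent space and the number of branches of the exceptional locus of a birational projection}
\author{Claude}
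\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-S\'anchez proved that, for a birational morphism from a normal surface to a smooth one, the embedding dimension of the reduced exceptional curve at a point equals its number of branches there. We show that the normal surface germs which can replace the smooth target in this theorem are exactly the Du Bois ones, and we bound the difference of the two numbers sharply for an arbitrary target. For smooth targets, we determine from the resolution graph of a singularity all the numbers of branches that its projections can contract. The largest is given by a formula in terms of continued fractions, and there may be arbitrarily long gaps between the others.
\end{abstract}

\maketitle

\section{Introduction}
A normal surface singularity $(X,Q)$ is \emph{sandwiched} when it admits a birational morphism to a smooth surface \cite{Sp}. Such a morphism is far from unique, and each choice singles out a curve $L$ on $(X,Q)$, its reduced exceptional locus. Let $\ell_Q(L)$ be the number of branches of $L$ at $Q$ and $T_QL$ its Zariski tangent space. The main theorem of Fern\'andez-S\'anchez in \cite{FS} (Theorem 3.5 there) is the equality
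\begin{equation}\label{old1}
\dim T_QL=\ell_Q(L).
\end{equation}
He also obtained the bounds
\begin{equation}\label{old2}
\ell_Q(L)\leq \br+1\leq \mult_Q(X)+1,
\end{equation}
where $\br$ is the number of branches of a generic hyperplane section. He showed that $\mult_Q(X)+1$ can be reached exactly for minimal singularities, and remarked that $\br+1$ cannot always be reached.

Our first aim is to find the exact range of validity of (\ref{old1}). We let the target be any normal surface germ $(Y,O)$. Put $\beta(Y,O)=p_g(Y,O)-h^1(\OO_E)$, where $E$ is the reduced exceptional divisor of a good resolution; this number vanishes exactly for Du Bois germs. We prove the sharp inequality
\begin{equation}\label{new1}
\sum_{Q\in L}\bigl|\dim T_QL-\ell_Q(L)\bigr|\leq \beta(Y,O)-\sum_{Q\in L}\beta(X,Q),
\end{equation}
and we show that (\ref{old1}) holds for all normal modifications of $(Y,O)$ \emph{if and only if $(Y,O)$ is Du Bois} (Theorem \ref{tangent}).

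Our second aim is to replace (\ref{old2}) by an exact answer when the target is smooth. Let $-b_v$ be the self-intersections in the minimal resolution graph of $(X,Q)$. Once a root $o$ is chosen, a continued fraction with roundings attaches a rational number $y_v$ to each vertex, and $o$ is called admissible if all of them are positive. The largest number of branches contracted by a projection of $(X,Q)$ to a plane is
\begin{equation}\label{new2}
3+\sum_v(b_v-2)-\min_{o\ \mathrm{admissible}}\ \sum_{v\neq o}\bigl(\up{y_v}-1\bigr).
\end{equation}
More precisely, we describe the set of all the numbers that occur as a union of intervals, one for each admissible root (Theorem \ref{range}).

Some of the ingredients are known. For a rational target, (\ref{old1}) follows by a standard argument from $H^1(\OO_L)=0$. For a Du Bois target it can be deduced from the theory of Du Bois pairs (compare Theorem 2.1 and Proposition 3.1 of \cite{GK}). What is added here is the converse, together with the quantitative statement and its optimality. Cohomological formulas for the delta invariant of a curve on a rational singularity are given in \cite{CLMN}. As for smooth targets, Alberich-Carrami\~nana and Fern\'andez-S\'anchez \cite{AF} gave an inductive procedure that lists the equisingularity types of the projections, and Beke and Plamenevskaya \cite{BP} characterised sandwiched graphs by lattice embeddings. Formula (\ref{new2}) requires no enumeration of projections or embeddings. It rests on the classical relation between blowing-ups and continued fractions (see \cite{GGP}).

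The paper is arranged in the following way. Section 2 collects facts on curves, surfaces and weighted trees. In section 3 we compute, for any reduced curve germ on any normal surface germ, the least values of $\beta$ and $p_g$ of a target over which it is the exceptional locus (Theorem \ref{prescribed}). We then turn to the tangent space, and we extend the characterisation of minimal singularities of \cite{FS} to Du Bois targets (Corollary \ref{DBbranches}). In section 4 we prove Theorem \ref{range}. Two examples show that (\ref{new2}) can be $3$ while $\br$ is arbitrarily large, and that the possible numbers of branches can have arbitrarily long gaps.

\section{Preliminaries}
We work with complex analytic spaces, and germs are replaced by small Stein representatives when needed. For the general theory of normal surface singularities we refer to \cite{Ne}.

\subsection{Reduced curves}
Let $(L,Q)$ be a reduced curve germ with $\ell=\ell_Q(L)$ branches, maximal ideal $\m$ and normalisation $\overline\OO=\prod_{i=1}^{\ell}\C\{\tau_i\}$. Put $\n=\prod_i\tau_i\C\{\tau_i\}$ and
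\[\sigma_Q(L)=\dim\n/\m=\delta_Q(L)-\ell+1.\]
The germ is \emph{ordinary} (or seminormal) if $\sigma_Q(L)=0$. This means that its branches are smooth and have linearly independent tangents.

\begin{lem}\label{curves}
The tangent lines to the smooth branches of $(L,Q)$ span a space of dimension at least $\ell-\sigma_Q(L)$. Moreover, $|\dim T_QL-\ell|\leq\sigma_Q(L)$.
\end{lem}

\begin{proof}
The span is the image of the transpose of $\m/\m^2\to\n/\n^2=\C^\ell$, and the cokernel of this map is a quotient of $\n/\m$. This gives the first claim and the lower bound for $\dim T_QL$. For generic $h\in\m$ we have $\m\subset h\overline\OO$, so
\[\dim\m/\m^2\leq\dim\m/h\m=\dim\overline\OO/h\overline\OO\leq\dim\overline\OO/\m=\ell+\sigma_Q(L).\qedhere\]
\end{proof}

Recall that the stalk at $Q$ of the dualising sheaf $\omega_L$ consists of the meromorphic $1$-forms $\alpha$ on the normalisation such that $\sum_i\Res_{\tau_i=0}(h\alpha)=0$ for all $h\in\OO_{L,Q}$.

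\subsection{Modifications of normal surface germs}\label{surfaces}
Let $(Y,O)$ be a normal surface germ, possibly smooth. A \emph{modification} of it is a proper map $\pi:X\to Y$ from a normal surface which is an isomorphism over $Y\setminus\{O\}$ but not over $Y$. Its exceptional curve $L=\pi^{-1}(O)_{\rm red}$ is compact and connected. A \emph{projection} of a germ $(X,Q)$ to $(Y,O)$ is a modification together with an analytic identification of $(X,Q)$ with the germ at a point of $L$. It is a projection \emph{to a plane} if $Y$ is smooth.

Let $\tY\to Y$ be a smooth modification whose exceptional curve $E$ has simple normal crossings. The numbers
\[p_g(Y,O)=h^1(\OO_{\tY}),\qquad \beta(Y,O)=p_g(Y,O)-h^1(\OO_E)=h^1(\OO_{\tY}(-E))\]
do not depend on $\tY$. The germ is \emph{Du Bois} if and only if $\beta(Y,O)=0$ (\cite{St}; see also Theorem 2.1 of \cite{GK}). Rational, simple elliptic and cusp singularities are examples. By Theorem 3.4 of \cite{La},
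\begin{equation}\label{laufer}
p_g(Y,O)=\dim H^0(\tY\setminus E,\omega_{\tY})/H^0(\tY,\omega_{\tY}).
\end{equation}
In particular, the holomorphic $2$-forms on $\tY\setminus E$ have poles of bounded order along $E$. We write $\omega_X(L)$ for the reflexive sheaf of $2$-forms on $X$ with at most simple poles along $L$.

\begin{lem}\label{residue}
For every modification, the Poincar\'e residue gives an exact sequence
\[0\to H^0(\omega_X)\to H^0(\omega_X(L))\to H^0(\omega_L)\to0.\]
If $L\setminus\{Q\}$ is smooth and every component of $L$ is rational and has exactly one branch at $Q$, then $h^0(\omega_L)=\sigma_Q(L)$.
\end{lem}

\begin{proof}
Since $X$ is Cohen--Macaulay, the corresponding sequence of sheaves is exact. Let $f:\tY\to X$ be a resolution. Then $H^1(f_*\omega_{\tY})\subset H^1(\omega_{\tY})=0$ by Grauert--Riemenschneider vanishing, and $\omega_X/f_*\omega_{\tY}$ has finite support. Hence $H^1(\omega_X)=0$. In the last case, $\chi(\OO_L)=\ell_Q(L)-\delta_Q(L)$ and $h^0(\omega_L)=1-\chi(\OO_L)$.
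\end{proof}

We shall use \emph{plumbing} as in \cite{Sp} and in Proposition 2.1 of \cite{AF}. Let $\Delta$ be a smooth curve germ transverse to the exceptional divisor of a resolution at a smooth point of that divisor. By gluing in a neighbourhood of the zero section of $\OO_{\mathbb P^1}(-N)$, one extends $\Delta$ to a smooth rational curve of self-intersection $-N$ which meets the divisor nowhere else. The germ of the surface along the original divisor is unchanged.

\subsection{Weighted trees and continued fractions}
A \emph{non-singular graph} is the dual graph of the exceptional divisor of a sequence of blowing-ups over a smooth point, each vertex $v$ having weight $b_v=-E_v^2$. Take the first exceptional curve as the root. These graphs are then the trees obtained from a single vertex of weight $1$ by two operations:
\begin{itemize}
\item[(F)] add a child of weight $1$ to a vertex $v$, and raise $b_v$ by one;
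\item[(S)] insert a vertex of weight $1$ between $v$ and a child $u$ of $v$, and raise $b_v$ and $b_u$ by one.
\end{itemize}
In any rooted tree with integer weights, let $C(v)$ be the set of children of $v$. Starting from the vertices without children, define the \emph{values} $\eta_v$ by
\[1/\eta_v=b_v-\sum_{u\in C(v)}\eta_u.\]
The tree is \emph{positive} if every right-hand side is positive. Its value is then that of its root.

\begin{lem}\label{trees}
\begin{itemize}
\item[(a)] A non-singular graph, rooted at the first exceptional curve, is positive of value $1$, and each vertex has at most one child with non-integer value.
\item[(b)] Let $G$ be a positive tree of integer value $t$ in which each vertex has at most one child with non-integer value. Then $G$ is non-singular. So is the tree $G^+$ obtained by giving its root a parent of weight $t+1$.
\end{itemize}
\end{lem}

\begin{proof}
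Operation (F) creates a vertex of value $1$ and changes no other value. Operation (S) creates a vertex of value $1+\eta_u$, replaces $\eta_u$ by $\eta_u/(1+\eta_u)$, and changes no other value. Hence both operations preserve the three properties in (a), which proves (a). Their inverses preserve them too: in a positive tree, the child of a vertex of weight $1$ has value less than $1$.

The tree $G^+$ has these three properties. Consider any tree that has them and has more than one vertex. The values of the children of the root add up to an integer, so they are all integers. Choose a vertex with integer value as far from the root as possible. Together with its descendants it forms a chain. A chain with all weights at least $2$ has value less than $1$, so this chain contains a vertex of weight $1$, which can be removed by the inverse of (F) or (S). By induction, $G^+$ is non-singular and its root is the first exceptional curve. As $G$ is connected, all the later centres lie over one point of that curve. Thus $G$ is non-singular.
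\end{proof}

A chain $P=(a_1,\dots,a_k)$, given by its weights, is always rooted at its first vertex. If it is positive with values $z_1,\dots,z_k$, we put
\[\lambda(P)=\sum_{i=1}^k(a_i-1)-\sum_{i=2}^k\up{z_i}.\]

\begin{lem}\label{chains}
Let $P$ be a positive chain of value $z$.
\begin{itemize}
\item[(a)] $\lambda(P)\geq0$, with equality if and only if $z\in\Z$.
\item[(b)] If $z\notin\Z$, some weight can be lowered by one so that the new chain $P'$ is positive, its value $z'$ satisfies $\up{z'}=\up z$, and $\lambda(P')=\lambda(P)-1$.
\item[(c)] For every integer $t>z$, the chain can be prolonged beyond its last vertex to a positive chain of value $t$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $k\geq2$ and $a_i=1$. Blow down the $i$-th vertex, that is, remove it and lower the adjacent weights by one. We use the computation in the proof of \ref{trees}. The new chain is positive, and its value is $z$ if $i>1$ and $z-1$ if $i=1$. Both sums in the definition of $\lambda$ drop by $2$ if $1<i<k$, and both drop by $1$ otherwise. Thus $\lambda$ is unchanged. The inverse operations also preserve positivity. Therefore it suffices to prove (a) and (b) when $P=(1)$ or all $a_i\geq2$; for (b), one lowers a weight in the shorter chain and then blows up again.

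If $P=(1)$, then $z=1$ and $\lambda(P)=0$. If all $a_i\geq2$, then $0<z_i<1$ for all $i$ and $\lambda(P)=1+\sum_i(a_i-2)$. This gives (a). For (b), lower a weight greater than $2$ if there is one. Otherwise lower the last weight, which gives $(2,\dots,2,1)$, of value $1$.

For (c), put $\eta_1=t$ and $\eta_{i+1}=a_i-1/\eta_i$. The $z_i$ satisfy the same recursion with $z_{k+1}=0$, so $\eta_i>z_i$ for $i\leq k+1$. For $i>k$, continue the recursion with $a_i=\up{1/\eta_i}$ until $\eta_{i+1}=0$. This is the Hirzebruch--Jung expansion of the positive rational number $1/\eta_{k+1}$, so it terminates.
\end{proof}

\section{Exceptional curves with prescribed singularities}

\begin{thm}\label{prescribed}
\begin{itemize}
\item[(a)] For every modification $X\to Y$ with exceptional curve $L$,
\begin{align*}
\beta(Y,O)&=\sum_{Q\in L}\bigl(\beta(X,Q)+\sigma_Q(L)\bigr)+h^1(\OO_X(-L)),\\
p_g(Y,O)&\geq\sum_{Q\in L}\bigl(p_g(X,Q)+\sigma_Q(L)\bigr).
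\end{align*}
\item[(b)] Let $(L,Q)$ be any reduced curve germ on a normal surface germ $(X,Q)$. There is a projection of $(X,Q)$ to a germ $(Y,O)$ whose exceptional curve has germ $(L,Q)$ at $Q$, and for which
\[\beta(Y,O)=\beta(X,Q)+\sigma_Q(L),\qquad p_g(Y,O)=p_g(X,Q)+\sigma_Q(L).\]
\end{itemize}
\end{thm}

\begin{proof}
(a) Only the finite set $\Sigma$ of points where $X$ or $L$ is singular contributes to the sums. Choose a resolution $f:\tY\to X$ which is an isomorphism outside $\Sigma$. We may assume that the reduced fibres $E_Q$ over the points of $\Sigma$ are curves, that the strict transform $\tL$ is smooth, and that $E=\tL+\sum_QE_Q$ has simple normal crossings.

Coherent sheaves on $X$ have no $H^2$, and $H^0(\OO_X)\to H^0(\OO_L)=\C$ is onto. The Leray spectral sequence of $f$ therefore gives
\begin{equation}\label{leray}
p_g(Y,O)=\sum_{Q\in\Sigma}p_g(X,Q)+h^1(\OO_L)+h^1(\OO_X(-L)).
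\end{equation}
The curve $\tL$ is the normalisation of $L$, and it meets $E_Q$ transversally at $\ell_Q(L)$ points. Hence
\[\chi(\OO_E)=\chi(\OO_{\tL})+\sum_{Q\in\Sigma}\bigl(\chi(\OO_{E_Q})-\ell_Q(L)\bigr),\qquad
\chi(\OO_L)=\chi(\OO_{\tL})-\sum_{Q\in\Sigma}\delta_Q(L).\]
Since $E$, $L$ and the $E_Q$ are connected, it follows that
\[h^1(\OO_E)=h^1(\OO_L)+\sum_{Q\in\Sigma}\bigl(h^1(\OO_{E_Q})-\sigma_Q(L)\bigr).\]
Subtracting this from (\ref{leray}) gives the first formula. The seminormalisation of $L$ is connected, and its structure sheaf has $h^1$ equal to $h^1(\OO_L)-\sum_Q\sigma_Q(L)$. This number is thus non-negative, and the second formula follows from (\ref{leray}).

(b) Take an embedded resolution of $L\subset(X,Q)$ with non-empty exceptional divisor $E_Q$. By plumbing, extend the strict transforms of the branches to disjoint rational curves $\tL_i$ of self-intersection $-N$, and call the resulting surface $\tY$. For $N$ large, $E=E_Q+\sum_i\tL_i$ is negative definite, so it contracts to a normal point $(Y,O)$ by \cite{Gr}. Contracting only $E_Q$ gives a modification $X\to Y$ with the prescribed germs at $Q$.

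We claim that, for $N$ large, every non-zero holomorphic $2$-form $\varphi$ on $\tY\setminus E$ has at most simple poles along the $\tL_i$. Let $Z_K$ be the rational cycle on $E$ such that $Z_K\cdot F=-K_{\tY}\cdot F$ for every component $F$ of $E$. Write $\operatorname{div}\varphi=H-D$, where $D$ is supported on $E$ and $H$ is effective without compact components. Then $(Z_K-D)\cdot F=-H\cdot F\leq0$ for all $F$, so $D\leq Z_K$ by negative definiteness.

Let $d_i$ be the coefficient of $\tL_i$ in $Z_K$, and $c_i$ that of the component of $E_Q$ meeting it. The equation for $F=\tL_i$ reads
\[d_i-c_i/N=1-2/N,\]
and the other equations do not depend on $N$. As $N\to\infty$, this linear system tends to an invertible block triangular system whose solution has $d_i=1$. So $d_i<2$ for $N$ large, and the claim follows.

Thus $H^0(\tY\setminus E,\omega_{\tY})=H^0(\omega_X(L))$. In the filtration
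\[H^0(\omega_{\tY})\subset H^0(\omega_X)\subset H^0(\omega_X(L)),\]
the first quotient has dimension at most $p_g(X,Q)$, by (\ref{laufer}) applied to $(X,Q)$. The second has dimension $\sigma_Q(L)$, by \ref{residue}. Hence $p_g(Y,O)\leq p_g(X,Q)+\sigma_Q(L)$, and equality holds by (a). The formula for $\beta$ follows because $h^1(\OO_E)=h^1(\OO_{E_Q})$.
\end{proof}

In particular, the necessary conditions on $L$ found in \cite{FS} become sufficient as soon as rational targets are allowed.

\begin{cor}\label{iff}
A reduced curve germ $L\subset(X,Q)$ is the exceptional locus of a projection to a rational (respectively, Du Bois) germ if and only if $L$ is ordinary and $(X,Q)$ is rational (respectively, Du Bois).
\end{cor}

\subsection{The tangent space and Du Bois singularities}

\begin{thm}\label{tangent}
Let $(Y,O)$ be a normal surface germ. Inequality {\rm(\ref{new1})} holds for every modification $X\to Y$. Moreover, the following conditions are equivalent, where in {\rm(ii)--(iv)} the pair $(L,Q)$ runs over all points of the exceptional curves of all modifications of $(Y,O)$:
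\begin{itemize}
\item[(i)] $(Y,O)$ is Du Bois;
\item[(ii)] $(L,Q)$ is always ordinary;
\item[(iii)] $\dim T_QL\leq\ell_Q(L)$ always holds;
\item[(iv)] $\dim T_QL\geq\ell_Q(L)$ always holds.
\end{itemize}
\end{thm}

The necessity of (i) comes from the following construction.

\begin{lem}\label{bad}
If $(Y,O)$ is not Du Bois, it has
\begin{itemize}
\item[(a)] a modification whose exceptional curve is irreducible and has an ordinary cusp, with local ring $\C\{\tau^2,\tau^3\}$;
\item[(b)] a modification whose exceptional curve has a point with $2w+2$ smooth branches and embedding dimension $w+2$, for some $w\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\tY$ and $E$ as in \S\ref{surfaces}, and put $\Omega=H^0(\tY\setminus E,\omega_{\tY})$. The quotient $H^0(\omega_{\tY}(E))/H^0(\omega_{\tY})$ has dimension $h^1(\OO_E)<p_g(Y,O)$. So, by (\ref{laufer}), there is a component $F$ of $E$ along which the largest pole order $k$ of the forms in $\Omega$ is at least $2$.

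Choose coordinates $(x,y)$ on a small bidisc around a general point of $F$, with $E=\{x=0\}$ there. Every form in $\Omega$ can be written as
\[g(x,y)\,x^{-k}\,dx\wedge dy\]
with $g$ holomorphic. The functions $g(0,y)$ form a vector space $W$ of finite dimension $w\geq1$. Choose $N$ general points $c_1,\dots,c_N$ of the disc, so that any $\min(w,N)$ of the evaluations at these points are linearly independent on $W$. Let $V\subset\C^N$ be the image of $W$ under evaluation.

For each $i$, blow up the first $k-1$ points of the curve $y=c_i$ that are equal or infinitely near to $(0,c_i)$. The last exceptional curve $\tL_i$ is given by $x=0$ in the chart $(x,s_i)$ with $y=c_i+x^{k-1}s_i$. It meets the rest of the fibre over $O$ only at $s_i=\infty$. The components of this fibre other than $\tL_1,\dots,\tL_N$ form a connected curve. Contracting it to a point $Q$, we obtain a modification $X\to Y$ whose exceptional curve $L$ is as in the last part of \ref{residue}.

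In the chart $(x,s_i)$ the above form becomes
\[g(x,c_i+x^{k-1}s_i)\,\frac{dx}{x}\wedge ds_i.\]
Hence $\Omega=H^0(\omega_X(L))$, and \ref{residue} gives
\[H^0(\omega_L)=\{(a_1ds_1,\dots,a_Nds_N)\mid a\in V\},\qquad \sigma_Q(L)=\dim V.\]
Use $\tau_i=1/s_i$ as a parameter on the $i$-th branch at $Q$, so that $ds_i=-\tau_i^{-2}d\tau_i$. The residue condition says that $\sum_ia_ih_i'(0)=0$ for all $a\in V$ and all $h=(h_1,\dots,h_N)$ in the maximal ideal $\m$ of $\OO_{L,Q}$. These conditions define a subspace of $\n$ of codimension $\dim V=\dim\n/\m$. Therefore
\begin{equation}\label{ideal}
\m=\{h\in\n\mid(h_1'(0),\dots,h_N'(0))\in V^\perp\}.
\end{equation}

For $N=1$ this gives $\m=\tau^2\C\{\tau\}$, which proves (a).

Now take $N=2w+2$, so that $\dim V=w$. By the choice of the $c_i$, every set of $w+1$ indices is the exact support of a vector of $V^\perp$. Given $i$, choose two such sets whose intersection is $\{i\}$. By (\ref{ideal}), they give elements $h,\hat h\in\m$ which are linear in the $\tau_j$, have order one on the $i$-th branch, and are not both non-zero on any other branch. So the $i$-th branch is smooth, and $h\hat h$ and $h^2\hat h$ are non-zero scalar multiples of $\tau_i^2$ and $\tau_i^3$. Since $\n^2\subset\m$, we also have $\n^4\subset\m^2$. Hence $\m^2=\n^2$, and $\m/\m^2\cong V^\perp$ has dimension $w+2$.
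\end{proof}

\begin{proof}[Proof of \ref{tangent}]
Inequality (\ref{new1}) follows from \ref{curves} and \ref{prescribed}(a). The latter also shows that (i) implies (ii), and (ii) implies (iii) and (iv). If (i) fails, then (iii) fails by \ref{bad}(a) and (iv) fails by \ref{bad}(b).
\end{proof}

\begin{example}
Inequality (\ref{new1}) is sharp for every value of $\beta(Y,O)$ and for both signs of the difference. Let $(X,Q)\subset\C^{d+1}$ be the cone over the rational normal curve of degree $d$. It contains the branch $(\tau^{d+1},\tau^{d+2},\dots,\tau^{2d+1})$, for which $\sigma_Q=d$ and $\dim T_QL-\ell_Q(L)=d$. It also contains unions of $2d+1$ lines, for which $\sigma_Q=d$ and $\dim T_QL-\ell_Q(L)=-d$. By \ref{prescribed}(b), each of these curves is exceptional over a germ with $\beta=p_g=d$.
\end{example}

Let $\rho(X,Q)$ be the dimension of the span of the tangent lines to the smooth curve germs on $(X,Q)$. Following \cite{Ko}, a normal surface singularity is \emph{minimal} if its tangent cone is reduced and $\emdim_Q(X)=\mult_Q(X)+1$. Equivalently, it is rational and has reduced fundamental cycle.

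\begin{cor}\label{DBbranches}
Let $(X,Q)$ be a normal surface singularity.
\begin{itemize}
\item[(a)] We have $\rho(X,Q)\leq\br+1$, and every projection to a germ $(Y,O)$ satisfies $\ell_Q(L)\leq\rho(X,Q)+\beta(Y,O)-\beta(X,Q)$.
\item[(b)] If $(X,Q)$ is Du Bois, the numbers of branches contracted by its projections to Du Bois germs are exactly the integers $\ell$ with $1\leq\ell\leq\rho(X,Q)$.
\item[(c)] $(X,Q)$ is minimal if and only if some projection to a Du Bois germ contracts $\mult_Q(X)+1$ branches through $Q$.
\end{itemize}
\end{cor}

\begin{proof}
The reduced projectivised tangent cone is a curve, and it is connected because $X$ is normal. Its degree $d$ is the number of tangent lines of a generic hyperplane section, so $d\leq\br\leq\mult_Q(X)$. A connected curve of degree $d$ spans at most a $\mathbb P^d$, so $\rho(X,Q)\leq d+1$. The rest of (a) follows from \ref{curves} and \ref{prescribed}(a), and (b) follows from \ref{iff}.

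If a projection as in (c) exists, then $\rho(X,Q)=\mult_Q(X)+1$. Hence $d=\mult_Q(X)$, that is, the tangent cone is generically reduced. Also, Abhyankar's inequality $\emdim_Q(X)\leq\mult_Q(X)+1$ is an equality. In this case the tangent cone is Cohen--Macaulay by \cite{Sa}, so it is reduced and $(X,Q)$ is minimal. The converse holds already with a smooth target (Theorem 4.10 of \cite{FS}, or \ref{consequences} below).
\end{proof}

\section{The number of exceptional components of a projection to a plane}
Only rational singularities can be projected to a plane. So let $(X,Q)$ be a rational singularity and $\G$ the graph of its minimal resolution, which is a tree with weights $b_v\geq2$. We want to determine the set $\NN(X,Q)$ of the numbers $\ell_Q(L)$ for all projections of $(X,Q)$ to a plane.

For positive numbers $x_1,\dots,x_k$ put
\[\Phi(x_1,\dots,x_k)=\min_j\Bigl(x_j+\sum_{i\neq j}\up{x_i}\Bigr),\]
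with $\Phi=0$ if $k=0$. Choose a vertex $o$ as the root of $\G$. Starting from the vertices without children, define numbers $y_v$ by
\begin{equation}\label{recursion}
1/y_v=b_v-\Phi\bigl((y_u)_{u\in C(v)}\bigr).
\end{equation}
We call $o$ \emph{admissible} if every right-hand side is positive, including the one for $v=o$. In that case we put
\[M(o)=3+\sum_{v}(b_v-2)-\sum_{v\neq o}\bigl(\up{y_v}-1\bigr).\]

A \emph{decomposition} of a weighted tree with root $o$ consists of a set $R$ of vertices, called \emph{heads}, and of positive integers $t_u$ for $u\in R$, subject to two conditions.
\begin{itemize}
\item[(D1)] The root is a head, and every vertex has at most one child that is not a head. Cutting the edge between each head and its parent thus splits the tree into chains $P_u$, where $P_u$ starts at $u\in R$.
\item[(D2)] When each vertex $v$ is given the weight $b_v-\sum_{u\in C(v)\cap R}t_u$, every chain $P_u$ is positive and has value at most $t_u$.
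\end{itemize}
We write $z_v$ for the value of $v$ in its chain. The chain $P_u$ is \emph{closed} if $z_u=t_u$, and \emph{open} otherwise. Let $m(o)$ be the least number of open chains in a decomposition of $\G$ with root $o$.

\begin{thm}\label{range}
There is a projection of $(X,Q)$ to a plane contracting exactly $\ell$ branches through $Q$ if and only if
\[m(o)\leq\ell\leq M(o)\]
for some admissible vertex $o$. In particular, $(X,Q)$ is sandwiched if and only if it has an admissible vertex, and then the largest element of $\NN(X,Q)$ is given by {\rm(\ref{new2})}.
\end{thm}

\begin{rem}
For $v\neq o$, the number $y_v$ depends only on which neighbour of $v$ is its parent. So (\ref{new2}) needs one evaluation of (\ref{recursion}) for each oriented edge and one for each vertex. We give no comparable formula for $m(o)$. It is a minimum over a finite set, because $t_u<b_v$ for a head $u\in C(v)$, and one may take $t_o=\up{z_o}$.
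\end{rem}

We begin by comparing decompositions with the recursion (\ref{recursion}). Put $\bar z_u=t_u$ if $u$ is a head and $\bar z_u=z_u$ otherwise, so that
\begin{equation}\label{zbar}
1/z_v=b_v-\sum_{u\in C(v)}\bar z_u.
\end{equation}
The definition of $\lambda$ gives, for any decomposition of any weighted tree,
\begin{equation}\label{identity}
\sum_{u\in R}\lambda(P_u)+\sum_{u\in R\setminus\{o\}}\bigl(t_u-\up{z_u}\bigr)=\sum_v(b_v-1)-\sum_{v\neq o}\up{z_v}.
\end{equation}
Every term on the left is non-negative. Note also that
\begin{equation}\label{Mminus2}
M(o)-2=\sum_v(b_v-1)-\sum_{v\neq o}\up{y_v}.
\end{equation}

\begin{lem}\label{tight}
If $\G$ has a decomposition with root $o$, then $o$ is admissible and $z_v\geq y_v$ for all $v$. Conversely, if $o$ is admissible, there is a \emph{tight} decomposition, that is, one with $z_v=y_v$ for all $v$ and $t_u=\up{y_u}$ for all heads. It satisfies $\sum_{u\in R}\lambda(P_u)=M(o)-2$.
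\end{lem}

\begin{proof}
Assume that $z_u\geq y_u>0$ for all $u\in C(v)$. All the numbers $\bar z_u$ but at most one are integers, so their sum is at least $\Phi((y_u)_{u\in C(v)})$. Thus $1/y_v\geq1/z_v>0$, and the first claim follows by induction. Conversely, at each vertex with children select one child that attains the minimum defining $\Phi$. Take as heads all the vertices not selected, with $t_u=\up{y_u}$. The last claim follows from (\ref{identity}) and (\ref{Mminus2}).
\end{proof}

\begin{proof}[Proof of \ref{range}]
We have $\ell\in\NN(X,Q)$ if and only if $\G$ is a weighted subgraph of a non-singular graph $G$ in which exactly $\ell$ edges join $\G$ to $G\setminus\G$ (cf. Proposition 2.1 of \cite{AF}). Indeed, given a projection, the minimal resolution of $X$ is a sequence of blowing-ups of the plane. Conversely, given $G$, one adds the missing curves to the minimal resolution of $(X,Q)$ by plumbing and contracts the whole configuration to a smooth point.

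\smallskip\noindent\textsc{Step 1. The bounds are necessary.}
Let $G$ be as above, rooted at its first exceptional curve, with values $\eta_v$. Let $o$ be the vertex of $\G$ nearest to the root of $G$. Call a vertex of $G\setminus\G$ \emph{outer} if its parent is in $\G$. Then
\[\ell=k+k'+\varepsilon,\]
where $k$ and $k'$ count the outer vertices with integer and non-integer value, and $\varepsilon$ is $1$ if $o$ has a parent in $G$ and $0$ otherwise.

Take as heads $o$ and all the vertices of $\G$ with integer value, and put $t_u=\up{\eta_u}$. Condition (D1) holds by \ref{trees}(a). Let $\G'$ be obtained from $\G$ by lowering each $b_v$ by the number of outer children of $v$ with integer value. These values are at least $1$. Hence induction with (\ref{zbar}) shows that we have a decomposition of both $\G$ and $\G'$, with values $z_v$ and $z'_v$ satisfying
\[0<z_v\leq z'_v\leq\eta_v.\]
By \ref{tight}, $o$ is admissible and $y_v\leq z'_v$.

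If no vertex of $P_u$ has an outer child, then $z_u=\eta_u$. Such a chain is closed, unless $u=o$ and $\eta_o\notin\Z$, in which case $\varepsilon=1$. So $\G$ has at most $\ell$ open chains, and $m(o)\leq\ell$.

By \ref{trees}(a), only the last vertex of a chain can have an outer child with non-integer value, and it has at most one. If this happens for a chain $P'_u$ of $\G'$ with $u\neq o$, then $z'_u<\eta_u=t_u$, and \ref{chains}(a) gives $\lambda(P'_u)+t_u-\up{z'_u}\geq1$. Applying (\ref{identity}) to $\G'$, and then (\ref{Mminus2}), we obtain
\[k'-1\leq\sum_v(b_v-1)-k-\sum_{v\neq o}\up{z'_v}\leq M(o)-2-k.\]
Hence $\ell\leq M(o)$.

\smallskip\noindent\textsc{Step 2. Completing a decomposition.}
Suppose that $\G'$ is obtained from $\G$ by lowering weights by a total of $j\geq0$, and that it has a decomposition with $e$ open chains. We claim that
\begin{equation}\label{completion}
j+e\in\NN(X,Q)\quad\text{and}\quad j+e+1\in\NN(X,Q).
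\end{equation}
By \ref{chains}(c), prolong each open chain $P_u$ to a chain of value $t_u$. Attach these $e$ prolongations to $\G'$, and call the result $G$. By induction from the ends, the value of a vertex in $G$ equals its value in its chain after the prolongation. In particular every head $u$ has value $t_u$. Each vertex has at most one child that is not a head, so $G$ and $G^+$ are non-singular by \ref{trees}(b). Now $j$ operations (F) restore the weights of $\G$ and add $j$ edges leaving it. This proves (\ref{completion}).

\smallskip
Fix an admissible $o$. To finish the proof, it suffices to produce a sequence in $\NN(X,Q)$ which starts at $m(o)$, ends at $M(o)$, and never increases by more than one at a time.

\smallskip\noindent\textsc{Step 3. From $m(o)$ to a tight decomposition.}
Start with a decomposition having $m(o)$ open chains. We treat the vertices one by one, each after all its descendants, and arrange that $z_v=y_v$ once $v$ has been treated.

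When we reach $v$, we have $z_u=y_u$ for all $u\in C(v)$. If $C(v)$ is empty there is nothing to do. Otherwise select a child for which $\up{y_u}-y_u$ is largest. Declare it not to be a head, and make all the other children heads with $t_u=\up{y_u}$. Then $z_v$ becomes $y_v$. By \ref{tight} no value increases, so we still have a decomposition.

Let $q$ be the number of children of $v$ with $y_u\notin\Z$. The number of open chains with head in $C(v)$ was at least $\max(q-1,0)$ before the change, and it equals this number afterwards. The only other chain affected is the one containing $v$. So the number of open chains increases by at most one.

After treating $o$, replace $t_o$ by $\up{y_o}$. This opens no chain, and the decomposition is now tight. By (\ref{completion}), all the numbers of open chains met in the process belong to $\NN(X,Q)$.

\smallskip\noindent\textsc{Step 4. From a tight decomposition to $M(o)$.}
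As long as $t_u=\up{z_u}$ for all heads, a chain is open if and only if its value is not an integer. Apply \ref{chains}(b) to an open chain, lowering the corresponding weight of the tree. This keeps $t_u=\up{z_u}$ and does not affect the other chains. In the notation of Step 2, $j$ increases by one and $e$ does not increase, while $\sum_u\lambda(P_u)$ drops by one. By \ref{tight}, repeating this leads to $j=M(o)-2$ and $e=0$. Finally raise $t_o$ by one, so that $e=1$. Then (\ref{completion}) gives the last two terms $M(o)-1$ and $M(o)$.
\end{proof}

\begin{cor}\label{consequences}
Let $(X,Q)$ be a sandwiched singularity.
\begin{itemize}
\item[(a)] We have $\max\NN(X,Q)\geq3$. If $\G$ has $r$ vertices of valence at most one, then $\NN(X,Q)$ contains every integer $\ell$ with $r\leq\ell\leq\max\NN(X,Q)$.
\item[(b)] If $(X,Q)$ is minimal, $\NN(X,Q)$ is an interval ending at $\mult_Q(X)+1$.
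\end{itemize}
\end{cor}

\begin{proof}
Let $o$ be admissible. The tight decomposition built in \ref{tight} has one chain for each vertex without children, so $m(o)\leq r$. Some chain is open, since otherwise $\G$ would be non-singular by Step 2. Hence $M(o)\geq3$, and (a) follows. If $(X,Q)$ is minimal, each $b_v$ is at least the valence of $v$, and (\ref{recursion}) gives $y_v\leq1$ for $v\neq o$ by induction. So all the intervals in \ref{range} end at $3+\sum_v(b_v-2)=\mult_Q(X)+1$.
\end{proof}

\begin{rem}
By (a), the irreducibility of the exceptional locus in Example 3.11 of \cite{FS} is a property of the projection constructed there, and not of all projections of that singularity.
\end{rem}

The next example shows how far (\ref{old2}) can be from the optimal bound.

\begin{example}
For $n\geq1$, let $\G$ have a central vertex $c$ of weight $2$ and three arms. Their weights, read from the centre, are
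\[A=(3,\underbrace{2,\dots,2}_{n}),\qquad B=(2,n+3),\qquad D=(2,2).\]
The values of the arms are $\frac{n+1}{2n+3}<\frac{n+3}{2n+5}<\frac23$, and $\sum_v(b_v-2)=n+2$. The centre is not admissible. If the root is the end of $B$ or $D$, then $y_c=\frac{2n+3}{n+2}$ and the next vertex has $y=n+2$. So the end of $B$ is admissible and that of $D$ is not. If the root is the end of $A$, the numbers $y_v$ from the centre to the root are
\[\tfrac{2n+5}{n+2},\ \tfrac{n+2}{n+1},\ \tfrac{n+1}{n},\ \dots,\ 2,\]
so this end is admissible. The same numbers show that any other root has two children, one of them with $y_u>b_o-1$, and so it is not admissible.

For both admissible roots, $\sum_{v\neq o}(\up{y_v}-1)=n+2$. Thus $\G$ is a sandwiched graph and $\max\NN(X,Q)=3$. On the other hand, the fundamental cycle $Z$ has coefficient $3$ at the centre, $1$ at the three ends and $2$ elsewhere. Therefore $\br=-Z\cdot\sum_vE_v=n+3$ and $\mult_Q(X)=n+5$.
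\end{example}

Finally, we show that $\NN(X,Q)$ need not be an interval.

\begin{example}
For $n\geq11$, consider a chain of vertices, written from left to right,
\[a_0,\ w_1,\ v_1,\ a_1,\ w_2,\ v_2,\ a_2,\ \dots,\ w_n,\ v_n,\ a_n.\]
Give weight $2$ to the $w_i$ and the $v_i$, weight $3$ to $a_0$ and $a_n$, and weight $4$ to the other $a_i$. Attach an end $h_i$ of weight $3$ to each $v_i$, and an end $p_i$ of weight $2$ to $a_i$ for $0<i<n$. Then $\sum_v(b_v-2)=3n$, and (\ref{recursion}) gives the following numbers $y_v$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
&a_0&w_1&w_i\ (i>1)&v_i&a_i\ (0<i<n)&a_n\\ \hline
\text{parent on the left}&&2&2&\frac32&\frac23&\frac13\\
\text{parent on the right}&\frac13&\frac35&\frac34&\frac32&\frac23&
\end{array}\]
If the root is $w_i$, $v_i$ or an inner $a_i$, the right-hand side of (\ref{recursion}) at the root is negative. For the root $p_i$ we get $y_{a_i}=2$, and for the root $h_i$ with $1<i<n$ we get $y_{v_i}=3$; in both cases the right-hand side at the root is zero. For the root $h_1$ we get $y_{v_1}=\frac52$, and $h_n$ is symmetric to $a_n$. So there are four admissible vertices, with
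\[M(a_0)=M(h_1)=n+3,\qquad M(a_n)=M(h_n)=2n+3.\]

We claim that $m(a_n)\geq2n-6$. Take any decomposition with root $a_n$, and use (\ref{zbar}) and \ref{tight}. Since $\bar z_{w_i}+\bar z_{h_i}<2$, exactly one of $w_i$ and $h_i$ is a head, it has $t=1$, and $z_{w_i}\leq1$. For $0<i<n$, the inequality $z_{w_{i+1}}\leq1$ gives $z_{a_i}\leq1$, that is,
\[\bar z_{v_i}+\bar z_{p_i}\leq3.\]
If $1<i<n$ and $h_i$ were a head, then $z_{w_i}\geq\frac34$ would give $z_{v_i}\geq4$, which is impossible. So for these $i$ the head is $w_i$, and $z_{v_i}=\frac32$.

Now let $2\leq i\leq n-2$, and consider the chain containing $h_i$ or the chain containing $p_i$. If it does not contain $a_i$, its value is $\frac32$ or $\frac12$. If it does, then $\bar z_{v_i}+\bar z_{p_i}$ is half an odd integer between $2$ and $3$, so $z_{a_i}=\frac23$. The head of the chain is then $a_i$ or $w_{i+1}$, and its value is $\frac23$ or $\frac34$. In every case the chain is open. These $2(n-3)$ chains are distinct, which proves the claim.

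By \ref{range}, a singularity with this graph has projections to a plane contracting $n+3$ branches and $2n+3$ branches, but none contracting $\ell$ branches with $n+3<\ell<2n-6$.
\end{example}

\end{document}
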